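\documentclass[11pt, oneside]{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\def\cP {{\mathcal P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\title{Feedback Vertex Sets of Planar Graphs of Girth at least Five: Below One Third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kowalik, Lu\v{z}ar and \v{S}krekovski conjectured that every planar graph of girth at least five on $n$ vertices can be made acyclic by deleting at most $\frac{3n}{10}$ vertices.
The best bound so far has been $\frac{n-2}{3}$.
We show that $\frac{2(m+n+1)}{17}$ vertices suffice if the graph is connected and has $m$ edges.
Consequently, $\frac{16n-14}{51}<0.3138n$ vertices suffice for every planar graph of girth at least five that is not a forest.
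The dodecahedron attains both bounds.
The proof is a potential argument for graphs in which the deletion of any edge decreases the minimum size of a feedback vertex set.
\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ whose deletion leaves a forest is called a {\em feedback vertex set}, and $\phi(G)$ denotes the least size of such a set.
Albertson and Berman \cite{AB79} conjectured that $\phi(G)\leq \frac n2$ for every simple planar graph $G$ on $n$ vertices.
This was recently disproved by Jung \cite{J26} and by Makarov \cite{M26}, and the best upper bound is still Borodin's $\frac{3n}{5}$ \cite{B79}.
For planar graphs with no cycle of length less than five, the corresponding problem is the following conjecture of Kowalik, Lu\v{z}ar and \v{S}krekovski, suggested by the dodecahedron.

\begin{conj}[\cite{KLS10}] \label{KLS conj}
Every planar graph $G$ on $n$ vertices with girth at least five satisfies $\phi(G)\leq\frac{3n}{10}$.
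\end{conj}

Dross, Montassier and Pinlou \cite{DMP14} obtained the bound $\frac{5m}{23}$ for such graphs with $m$ edges.
Kelly and Liu \cite{KL17}, and also Shi and Xu \cite{SX17}, lowered it to $\frac m5$.
Kelly and Liu proved the following stronger statement, which also settles Conjecture \ref{KLS conj} for graphs of maximum degree at most three.

\begin{thm}[\cite{KL17}] \label{KL thm}
Every connected planar graph $G$ with $n$ vertices, $m$ edges and girth at least five satisfies $\phi(G)\leq \frac{2m-n+2}{7}$.
\end{thm}

More recently, Chen, Li and Wang \cite{CLW26} proved the bound $\frac mg$ for planar graphs of girth at least $g$, as conjectured in \cite{DMP16}.
For girth five, Euler's formula turns each of the last three results into $\phi(G)\leq\frac{n-2}{3}$.
To our knowledge, no bound with a coefficient of $n$ smaller than $\frac13$ was known.
Our main result gives one.

\begin{thm}\label{main thm}
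Every connected planar graph $G$ with $n$ vertices, $m$ edges and girth at least five satisfies $\phi(G)\leq \frac{2(m+n+1)}{17}$.
\end{thm}

Equality holds for every graph obtained by joining disjoint dodecahedra with cut-edges.
Theorem \ref{main thm} is stronger than Theorem \ref{KL thm} exactly when $m+1>\frac{31n}{20}$.
This range contains all the graphs for which Theorem \ref{KL thm} does not already give $\frac{3n}{10}$.

\begin{cor}\label{main cor}
Let $G$ be a planar graph on $n$ vertices with girth at least five.
	\begin{enumerate}
		\item If $G$ is not a forest, then $\phi(G)\leq\frac{16n-14}{51}$.
		\item If $n\leq 42$, then $\phi(G)\leq\frac{3n}{10}$.
	\end{enumerate}
\end{cor}

We do not prove Conjecture \ref{KLS conj}.
The coefficient $\frac{16}{51}\approx 0.3137$ closes $\frac{10}{17}$ of the gap between $\frac13$ and $\frac3{10}$.

We deduce Theorem \ref{main thm} from a sharper statement about critical graphs.
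A connected graph $G$ with at least one edge is {\em critical} if $\phi(G-e)<\phi(G)$ for every edge $e$.
As in \cite{KL17}, we delete vertices of degree at least four, and the induction requires us to allow some short cycles.
We allow them at a price.
A {\em marked graph} is a planar graph $G$ with a set $Z(G)$ of {\em marked} edges such that $G-Z(G)$ has girth at least five.
Its {\em potential} is
$$p(G)=5|E(G)|-3|V(G)|+12-17\phi(G)+3|Z(G)|.$$

\begin{thm}\label{critical thm}
Every critical marked graph $G$ satisfies $p(G)\geq0$.
Moreover, if $p(G)\leq2$, then $G$ is subcubic, and either $Z(G)=\emptyset$ or $G$ is a cycle of length two.
\end{thm}

Deleting a vertex of degree four lowers $5|E(G)|-3|V(G)|$ by $17$, which pays for that vertex.
The difficulty is that what remains may fall apart into many critical graphs, each carrying its own additive constant.
We control this with Lemma \ref{key}, which shows that disjoint critical subgraphs of a critical graph are joined by many edges.
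That lemma is in the spirit of Nebesk\'y's formula for the maximum genus \cite{N81}, a parameter known to govern $\phi$ in cubic graphs (see \cite{NSS23}).
The use of a potential on critical graphs follows the work of Kostochka and Yancey on coloring \cite{KY14}.

Section \ref{sec:reduction} derives Theorem \ref{main thm} and Corollary \ref{main cor} from Theorem \ref{critical thm}.
Section \ref{sec:critical} studies critical graphs in general, and Section \ref{sec:subcubic} treats the subcubic ones.
Theorem \ref{critical thm} is proved in Section \ref{sec:proof}.
Section \ref{sec:limit} explains why a linear potential of this kind cannot give a coefficient below $\frac{16}{51}$.

We use the following conventions.
Graphs may have parallel edges, which form cycles of length two.
Loops occur only in auxiliary graphs, and a loop adds two to the degree.
A graph is {\em subcubic} if its maximum degree is at most three.
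The degree of $x$ is $d(x)$, and $G[U]$ is the subgraph induced by $U$.
The {\em cycle rank} $\beta(G)$ is the dimension of the cycle space of $G$, so $\beta(G)=|E(G)|-|V(G)|+1$ if $G$ is connected.
A feedback vertex set of size $\phi(G)$ is an {\em optimal set} of $G$.
Subgraphs of a marked graph inherit its marks and a fixed embedding in the plane.
Finally, the {\em excess} of $G$ is
$$s(G)=5|V(G)|-3|E(G)|-10.$$
By Euler's formula, if $G$ is a plane graph with $c$ components, then $s(G)-5(c-1)$ is the sum of $\ell-5$ over the lengths $\ell$ of its faces.
If $G$ also has a cycle and has girth at least five, then every term of this sum is nonnegative, and so $s(G)\geq0$.


\section{Reducing Theorem \ref{main thm} to critical graphs}\label{sec:reduction}

A {\em packing} of $G$ is a set of pairwise vertex-disjoint critical subgraphs of $G$, called its {\em pieces}.

\begin{lemma}\label{packing}
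Every graph $G$ has a packing $\cP$ with $\sum_{P\in\cP}\phi(P)=\phi(G)$.
\end{lemma}

\begin{proof}
Delete edges for as long as this does not change $\phi$, and take the components that still have an edge.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main thm} assuming Theorem \ref{critical thm}.}
Let $P_1,\dots,P_t$ be the pieces given by Lemma \ref{packing}, where $P_j$ has $n_j$ vertices and $m_j$ edges.
Theorem \ref{critical thm}, with no marked edges, gives
$$17\phi(P_j)\leq 5m_j-3n_j+12=2(m_j+n_j+1)-s(P_j)\leq 2(m_j+n_j+1).$$
Since $G$ is connected, $m\geq\sum_j m_j+t-1$.
Summing over $j$ yields $17\phi(G)\leq2(m+n+1)$. \qed

\bigskip

\noindent{\bf Proof of Corollary \ref{main cor} assuming Theorem \ref{critical thm}.}
For Statement 1, add cut-edges to make $G$ connected and substitute $m\leq\frac53(n-2)$ in Theorem \ref{main thm}.

For Statement 2, suppose that $\phi(G)>\frac{3n}{10}$.
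By Lemma \ref{packing} we may assume that $G$ is critical.
By Theorem \ref{KL thm}, $G$ is not subcubic: otherwise $\phi(G)\leq\frac{2n+2}7$ and $\phi(G)\leq\frac{n-2}3$, and one of these bounds is at most $\frac{3n}{10}$.
So $p(G)\geq3$, and hence $51\phi(G)\leq16n-23$.
Together with $3n\leq10\phi(G)-1$, this gives $\phi(G)\geq13$ and then $n\geq43$. \qed


\section{Critical graphs}\label{sec:critical}

Planarity plays no role in this section.
Observe that subdividing an edge affects neither $\phi$ nor whether a graph is critical.

\begin{lemma}\label{basic}
In a critical graph $G$, every vertex belongs to an optimal set, and there is no cut-edge and no cut-vertex.
\end{lemma}

\begin{proof}
If $e$ is incident with $x$, then an optimal set of $G-e$ avoids $x$, and adding $x$ to it gives an optimal set of $G$.
Deleting a cut-edge does not change $\phi$.
Suppose that $G=G_1\cup G_2$, where $G_1$ and $G_2$ share only the vertex $x$ and each $G_j$ has an edge $e_j$ at $x$.
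Let $S_j$ be an optimal set of $G-e_j$.
Both $(S_2\cap V(G_1))\cup(S_1\cap V(G_2))$ and $(S_1\cap V(G_1))\cup(S_2\cap V(G_2))\cup\{x\}$ are feedback vertex sets of $G$.
Their sizes add up to $2\phi(G)-1$, which is impossible.
\end{proof}

Let $P$ be critical.
Two vertices of $P$, possibly equal, are {\em compatible} if some optimal set of $P$ contains both.
A set $S$ {\em separates} $a$ and $b$ if $P-S$ contains no path from $a$ to $b$.
This always holds when $a\in S$, and for $a=b$ it means that $a\in S$.
A triple $a,b,c$ is {\em inseparable} if no optimal set of $P$ separates all three of its pairs.
The vertices of an inseparable triple are distinct and pairwise incompatible.

\begin{lemma}\label{apex}
Let $a,b,c$ be an inseparable triple of a critical graph $P$, and let $P^+$ be obtained by adding a new vertex $u$ adjacent to $a$, $b$ and $c$.
Then $P^+$ is critical and $\phi(P^+)=\phi(P)+1$.
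\end{lemma}

\begin{proof}
A feedback vertex set of $P^+$ of size $\phi(P)$ would be an optimal set of $P$ separating all three pairs.
So $\phi(P^+)=\phi(P)+1$.
For $e\in E(P)$, an optimal set of $P-e$ together with $u$ meets all cycles of $P^+-e$.
An optimal set of $P$ containing $b$ meets all cycles of $P^+-ua$, and the edges $ub$ and $uc$ are symmetric.
\end{proof}

Let $K$ be a graph, possibly with loops, and let $\tau$ assign a nonnegative integer to each of its vertices.
We say that $K$ is {\em $\tau$-breakable} if it can be turned into a forest by deleting, for each vertex $x$, at most $\tau(x)$ edges incident with $x$.
For $U\subseteq V(K)$, let
$$\mu(U)=\beta(K[U])-\sum_{x\in U}\tau(x).$$
The cycle spaces of $K[U]$ and $K[W]$ lie in that of $K[U\cup W]$, and they intersect in that of $K[U\cap W]$.
Therefore
\begin{equation}\label{supermodular}
\mu(U\cup W)+\mu(U\cap W)\geq\mu(U)+\mu(W).
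\end{equation}
The next lemma is a special case of the matroid union theorem; we include the short proof.

\begin{lemma}\label{break}
If $\mu(U)\leq0$ for all $U\subseteq V(K)$, then $K$ is $\tau$-breakable.
\end{lemma}

\begin{proof}
We use induction on $\sum_x\tau(x)$.
If this sum is zero, then $K$ is a forest.
Otherwise choose $x$ with $\tau(x)>0$, and consider the sets $U$ with $x\in U$ and $\mu(U)=0$.
If there are none, decrease $\tau(x)$ by one.
If there are some, then their intersection $U_0$ is one of them by \eqref{supermodular}.
Since $\mu(U_0-\{x\})\leq0$, some edge $e$ at $x$ lies on a cycle of $K[U_0]$.
Delete $e$ and decrease $\tau(x)$ by one.
In both cases the hypothesis is preserved.
\end{proof}

Let $\cP$ be a packing of $G$, and let $R$ be the set of vertices in no piece.
The {\em quotient} $K$ is obtained from $G$ by deleting the edges of the pieces and identifying the vertices of each piece.
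Thus $V(K)=\cP\cup R$, and $E(K)$ consists of the edges of $G$ in no piece.
We call $\tau$ {\em admissible} if it is zero on $R$ and, for each piece $P$, every set of at most $\tau(P)$ vertices of $P$ lies in an optimal set of $P$.
By Lemma \ref{basic}, taking $\tau(P)=1$ for all pieces is admissible.

Suppose that $\tau$ is admissible and $K$ is $\tau$-breakable.
In each piece, choose an optimal set containing an end of each edge deleted on behalf of that piece.
The union of these sets is a feedback vertex set of $G$, since a cycle avoiding it would yield a cycle among the remaining edges of $K$.
We use this observation several times.

\begin{lemma}\label{key}
Let $G$ be critical, let $\cP\neq\{G\}$ be a packing of $G$ with quotient $K$, and let $\tau$ be admissible.
Then $\mu(U)<\mu(V(K))$ for every proper subset $U$ of $V(K)$.
\end{lemma}

\begin{proof}
Suppose that $\mu$ attains its maximum at some $U\neq V(K)$.
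Let $G_U$ be the subgraph of $G$ induced by the vertices that $U$ represents, and let $G'$ be the disjoint union of $G_U$ and the pieces not in $U$.
Since $K$ is connected and has an edge, $G'$ misses an edge of $G$.
So $\phi(G')<\phi(G)$.

Obtain $K'$ from $K$ by deleting the edges of $K[U]$ and identifying the vertices of each component of $K[U]$.
Let $\tau'$ be zero on the new vertices and equal to $\tau$ elsewhere.
For $W\subseteq V(K)-U$, the subgraph of $K'$ induced by $W$ and all new vertices has cycle rank $\beta(K[U\cup W])-\beta(K[U])$.
By the choice of $U$, this is at most $\sum_{x\in W}\tau(x)$.
Omitting new vertices cannot increase the cycle rank, so $K'$ is $\tau'$-breakable by Lemma \ref{break}.
As in the observation above, an optimal set of $G_U$ and suitable optimal sets of the pieces not in $U$ together form a feedback vertex set of $G$.
Its size is $\phi(G')$, a contradiction.
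\end{proof}

A packing $\cP$ of a critical graph $G$ is {\em tight} if $\sum_{P\in\cP}\phi(P)=\phi(G)-1$.
By Lemma \ref{packing}, $G$ has a tight packing avoiding any given edge, any given vertex, or any two given incompatible vertices.
For a tight packing, we write $k(P)$ for the degree of the piece $P$ in $K$, we let $t_3$ be the number of pieces with $k(P)=3$, and we put
$$t=|\cP|,\qquad r=|R|,\qquad i=\beta(K)-t-1.$$
Note that $|E(K)|=2t+r+i$.

\begin{lemma}\label{tight}
Every tight packing $\cP$ of a critical graph $G$ has the following properties.
	\begin{enumerate}
		\item $i\geq\sum_{P\in\cP}(\tau(P)-1)$ for every admissible $\tau$. In particular, $i\geq0$.
		\item $k(P)\geq3$ for every piece $P$. If $k(P)=3$, then $G-V(P)$ is connected, three edges join it to $P$, and their ends in $P$ form an inseparable triple of $P$.
		\item $t_3=\sum_{P:\,k(P)\geq5}(k(P)-4)+\sum_{x\in R}(d(x)-2)-2i$.
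	\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1 is Lemma \ref{key} with $U=\emptyset$.

For Statement 2, apply Lemma \ref{key} with $U=V(K)-\{P\}$ and $\tau=1$ on all pieces.
It gives $\beta(K)-\beta(K-P)\geq2$.
The left side is the number of edges of $K$ at $P$ minus the number of components of $K-P$.
So $k(P)\geq3$, and equality implies that there is no loop at $P$ and that $K-P$ is connected.
If the three ends were not an inseparable triple, then we would have $\phi(G)=\phi(P)+\phi(G-V(P))$, contrary to criticality.

Statement 3 follows from Statement 2 and $\sum_{P}k(P)+\sum_{x\in R}d(x)=2(2t+r+i)$.
\end{proof}

\begin{cor}\label{half}
Every critical graph $G$ satisfies $2\phi(G)\leq\beta(G)+1$.
\end{cor}

\begin{proof}
Take a tight packing.
By induction on the number of edges,
$$\beta(G)=\beta(K)+\sum_P\beta(P)\geq t+1+\sum_P(2\phi(P)-1)=2\phi(G)-1.\qedhere$$
\end{proof}

In a connected plane graph, $\beta+1$ is the number of faces.
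So Corollary \ref{half} and Lemma \ref{packing} also give short proofs of Theorem \ref{KL thm} and of the bound $\frac mg$ of \cite{CLW26}.


\section{Subcubic graphs}\label{sec:subcubic}

We first record two identities for a critical marked graph $G$.
Consider a tight packing whose quotient has $z$ marked edges.
From $|E(K)|=2t+r+i$ we obtain
\begin{equation}\label{identity}
p(G)=\sum_{P\in\cP}(p(P)-2)+5i+2r+3z-5.
\end{equation}
If $G$ is subcubic, then it has $n_2(G)=3|V(G)|-2|E(G)|$ vertices of degree two, and so
\begin{equation}\label{subcubic identity}
p(G)=n_2(G)+\tfrac12s(G)+3|Z(G)|+\tfrac{17}2\bigl(\beta(G)+1-2\phi(G)\bigr).
\end{equation}
The last term is nonnegative by Corollary \ref{half}.
Note also that $p(G)$ is an integer, and that subdividing an unmarked edge increases it by two.

\begin{lemma}\label{pentagon}
Let $G$ be a 2-connected planar graph of girth at least five with two adjacent vertices of degree two.
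Then $s(G)\geq1$ or $G$ is a 5-cycle.
\end{lemma}

\begin{proof}
If $s(G)=0$, then the two faces incident with these vertices are bounded by 5-cycles sharing a path of length three.
As there is no 4-cycle, the two cycles coincide, and so they form all of $G$.
\end{proof}

\begin{lemma}\label{sixteen}
No cubic planar graph $G$ on 16 vertices has an edge $e$ such that $G-e$ has girth at least five.
\end{lemma}

\begin{proof}
Suppose that $J=G-e$ has girth at least five.
Since $s(J)=1$, the graph $J$ is connected and its faces have length at most six.
By the girth condition, such faces are bounded by induced cycles.
So the ends of $e$ lie on an induced facial cycle $C$ of length $L\in\{5,6\}$, and exactly $L-2$ edges of $J$ leave $C$.
The graph $J_1=J-V(C)$ has $16-L$ vertices and $25-2L$ edges, so $s(J_1)=L-5$.
Hence the face of $J_1$ containing $C$ is bounded by an induced cycle $C_1$ of length at most $L$.
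All $L-2$ edges leaving $C$ end on $C_1$, so at most two edges join $C_1$ to $J_2=J_1-V(C_1)$.
Thus $J_2$ has $q$ vertices, where $4\leq q\leq6$, and at least $\frac{3q-2}2$ edges.
Then $J_2$ has a cycle and $s(J_2)<0$, a contradiction.
\end{proof}

\begin{lemma}\label{subcubic}
Let $G$ be a critical subcubic marked graph.
	\begin{enumerate}
		\item $p(G)\geq0$. If $Z(G)\neq\emptyset$, then either $p(G)\geq3$, or $G$ is a cycle of length two with exactly one marked edge and $p(G)=2$.
		\item If $Z(G)=\emptyset$ and three vertices of degree two lie on a common face, then $p(G)\geq4$.
		\item If $p(G)\leq1$, then any two vertices of $G$ are compatible.
		\item If $p(G)\leq2$, and $x$ and $y$ lie on a common face and have distance at least three in $G-Z(G)$, then every vertex is compatible with $x$ or with $y$.
	\end{enumerate}
\end{lemma}

\begin{proof}
A cycle of length $\ell$ has potential $2\ell-5+3|Z|$, so Statement 1 holds for cycles.
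It also holds when $Z(G)=\emptyset$, by \eqref{subcubic identity}.
So assume that $G$ is not a cycle and that $Z(G)\neq\emptyset$.

We claim that $G$ has no parallel edges.
Suppose that two edges join $x$ and $y$, where $x$ has a third edge $e$.
Every cycle through $x$ contains $y$, and an optimal set $S$ of $G-e$ contains $x$ or $y$.
So $(S-\{x\})\cup\{y\}$ is a feedback vertex set of $G$ of size less than $\phi(G)$, a contradiction.

It follows that subdividing each marked edge twice gives a graph of girth at least five.
Its excess is $s(G)+4|Z(G)|$, which is at least one by Lemma \ref{pentagon}.
So $p(G)\geq n_2(G)+|Z(G)|+\frac12$ by \eqref{subcubic identity}.
Suppose that $p(G)\leq2$.
Then $G$ is cubic, $|Z(G)|=1$ and $s(G)\geq-3$.
By \eqref{subcubic identity}, $s(G)\leq-2$ and $\beta(G)+1=2\phi(G)$.
For a cubic graph on $n$ vertices we have $s=\frac n2-10$ and $\beta+1=\frac n2+2$.
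Hence $n=16$, contradicting Lemma \ref{sixteen}.
This proves Statement 1.

Statement 2 follows from \eqref{subcubic identity} if $s(G)\geq1$.
If $s(G)=0$, then the common face has length five, so two of the three vertices are adjacent.
By Lemma \ref{pentagon}, $G$ is a 5-cycle and $p(G)=5$.

For the remaining statements we prove the following.
\begin{quote}
$(*)$ If $Z(G)=\emptyset$, $p(G)\leq2$ and $x,y$ are incompatible, then either both have degree two, or they are adjacent and one has degree two.
\end{quote}
Take a tight packing avoiding $x$ and $y$.
Since $G$ is subcubic, each piece $P$ has $n_2(P)\geq k(P)$.
So $p(P)\geq4$, by \eqref{subcubic identity} if $k(P)\geq4$, and by Statement 2 and Lemma \ref{tight} if $k(P)=3$.
Now \eqref{identity} gives $2t+2r+5i\leq7$.
As $r\geq2$ and $G$ has at least five vertices, we get $t=1$, $r=2$ and $i=0$.
Thus $K$ has four edges, and $k(P)+d(x)+d(y)=8$ for the only piece $P$.
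Unless $d(x)=d(y)=2$, we have $k(P)=3$ and $\{d(x),d(y)\}=\{2,3\}$, and the fourth edge of $K$ is $xy$.
This proves $(*)$.

If $p(G)\leq1$, then $Z(G)=\emptyset$ by Statement 1.
Moreover, $G$ is cubic.
Indeed, suppressing a vertex of degree two and marking the new edge would give potential $p(G)+1\leq2$, contrary to Statement 1.
So Statement 3 follows from $(*)$.

In Statement 4, $G$ is not a cycle of length two with one marked edge, so $Z(G)=\emptyset$.
The common face has length at least six, so $s(G)\geq1$, and $n_2(G)\leq1$ by \eqref{subcubic identity}.
By $(*)$, a vertex incompatible with both $x$ and $y$ would be adjacent to both, which is impossible.
\end{proof}


\section{Proof of Theorem \ref{critical thm}}\label{sec:proof}

Throughout this section, $G$ is a counterexample to Theorem \ref{critical thm} with $\beta(G)$ minimum.
By Lemma \ref{subcubic}, $G$ has a vertex $v$ of degree at least four, and $p(G)\leq2$.
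By minimality, a critical marked graph of smaller cycle rank has potential at least three if it has a marked edge and is not a cycle of length two.

Call a piece $P$ {\em dense} if $p(P)\leq1$.
Consider a tight packing of a critical marked graph of cycle rank at most $\beta(G)$, and let $t_0$ be the number of dense pieces.
All pieces have cycle rank less than $\beta(G)$, so the dense ones are subcubic and have nonnegative potential.
From now on, $\tau$ equals two on dense pieces, one on the other pieces, and zero on $R$.
This is admissible by Lemma \ref{subcubic}, so Lemma \ref{tight} gives
\begin{equation}\label{dense}
t_0\leq i.
\end{equation}

\begin{claim}\label{triple}
Let $P$ be a critical marked graph with $\beta(P)\leq\beta(G)-3$, and let $a,b,c$ be an inseparable triple on a common face of $P$.
Then $p(P)\geq4$.
If two of $a,b,c$ have distance at least three in $P-Z(P)$, then $p(P)\geq5$.
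\end{claim}

\begin{proof}
We use induction on $\beta(P)$.
The graph $P^+$ of Lemma \ref{apex}, with new vertex $u$, is planar and critical, and $\beta(P^+)<\beta(G)$.
Passing from $P$ to $P^+$ changes $5|E|-3|V|-17\phi$ by $-5$.

If $a$ and $b$ have distance at least three in $P-Z(P)$, then marking $uc$ makes $P^+$ a marked graph with potential $p(P)-2$.
This potential is at least three, so $p(P)\geq5$.

Suppose next that at most one pair of the triple is adjacent in $P-Z(P)$, say $c$ is adjacent to neither $a$ nor $b$ there.
Subdividing $ua$ and $ub$ once each gives a critical marked graph $H$ with $p(H)=p(P)-1$.
If $p(H)\geq3$, we are done.
Otherwise $H$ is subcubic and has no marked edge.
Then $a$, $b$ and $c$ have degree two in $P$, and $p(P)\geq4$ by Statement 2 of Lemma \ref{subcubic}.

So we may assume that $ab$ and $bc$ are edges.
Suppose that $b$ has a third edge $e$, and let $S$ be an optimal set of $P-e$.
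Then $b\notin S$, and $S\cup\{b\}$ is an optimal set of $P$.
It separates $a$ and $c$, because a path between them would form a cycle of $P-e-S$ with $abc$.
This is a contradiction, so $b$ has degree two in $P$.

If $P$ is a cycle, then its length is at least three and $p(P)\geq4$.
If $P$ is not a cycle and $a$ has degree two, then $a$ and $b$ are the inner vertices of a path of length three, whose ends are distinct by Lemma \ref{basic}.
Replacing this path by a marked edge gives a critical marked graph with potential at most $p(P)-1$ and at least three.
So again $p(P)\geq4$.
The same applies if $c$ has degree two.

Finally, let $a$ and $c$ have degree at least three.
They are incompatible, so $P$ has a tight packing avoiding both.
It avoids $b$ as well, so $r\geq3$.
By Lemma \ref{tight}, $t_3\geq2-2i$, and by induction every piece with $k=3$ has potential at least four.
Hence \eqref{identity} and \eqref{dense} give
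$$p(P)\geq2t_3-2t_0+5i+2r-5\geq2t_3+3i+1\geq4.\qedhere$$
\end{proof}

\begin{claim}\label{cut}
If $v\in A\subseteq V(G)$ and $G-A$ contains a cycle, then at least three edges leave $A$.
\end{claim}

\begin{proof}
Suppose not, and let $B=V(G)-A$.
Since $G$ has no cut-edge, exactly two edges $a_1b_1$ and $a_2b_2$ join $A$ to $B$, where $a_1,a_2\in A$, and both $G[A]$ and $G[B]$ are connected.
The degrees in $G$ of the vertices of $A$ add up to more than $2|A|$, so $G[A]$ contains a cycle too.
Since $G$ has no cut-vertex, $a_1\neq a_2$ and $b_1\neq b_2$.
Deleting $a_1b_1$ shows that $\phi(G)=\phi(G[A])+\phi(G[B])+1$.
Hence no optimal set of $G[A]$ separates $a_1$ and $a_2$, and similarly for $B$.

Let $G_A$ be obtained from $G[A]$ by adding a new marked edge $a_1a_2$, and define $G_B$ likewise.
These are marked graphs of smaller cycle rank, and $\phi(G_A)=\phi(G[A])+1$.
To see that $G_A$ is critical, let $e\in E(G[A])$ and let $S$ be an optimal set of $G-e$.
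If $|S\cap B|=\phi(G[B])$, then $G[B]-S$ contains a path from $b_1$ to $b_2$, so $S\cap A$ is a feedback vertex set of $G_A-e$.
Otherwise $|S\cap A|<\phi(G[A])$, and we use $(S\cap A)\cup\{a_1\}$ instead.
In both cases $\phi(G_A-e)\leq\phi(G[A])$.
By symmetry $G_B$ is critical too, so $p(G_A),p(G_B)\geq3$.
Since $\phi(G)=\phi(G_A)+\phi(G_B)-1$, we obtain $p(G)\geq p(G_A)+p(G_B)-12+17-6\geq5$, a contradiction.
\end{proof}

For the rest of the proof, fix a tight packing $\cP$ of $G$ avoiding $v$, with quotient $K$.
As $v$ is not a cut-vertex, every piece $P$ satisfies $\beta(P)\leq\beta(G-v)\leq\beta(G)-3$.
So Claim \ref{triple} applies to the pieces.
In particular, $p(P)\geq4$ whenever $k(P)=3$.
Since $p(G)\leq2$, \eqref{identity} gives
\begin{equation}\label{budget}
\sum_{P\in\cP}(p(P)-2)+5i+2r+3z\leq7.
\end{equation}

\begin{claim}\label{small i}
We have $i\leq1$, and no edge of $K$ is marked.
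\end{claim}

\begin{proof}
By \eqref{dense} and \eqref{budget}, $2t_3+3i+3z\leq5$.
So $i\leq1$.
Since $t_3\geq2-2i$, we have $2t_3+3i\geq3$, and so $z=0$.
\end{proof}

\begin{claim}\label{far}
Suppose that $q\geq2$ edges join $v$ to a piece $P$.
Then their ends in $P$ lie on a common face of $P$ and have pairwise distance at least three in $P-Z(P)$.
If $k(P)=3$, then $p(P)\geq5$.
If $p(P)\leq2$, then $2p(P)\geq3q-5$.
\end{claim}

\begin{proof}
The first assertion holds because the edges at $v$ are unmarked, and the second then follows from Claim \ref{triple}.
If $p(P)\leq2$, then $P$ is subcubic, and Statement 1 of Lemma \ref{subcubic} together with the first assertion gives $Z(P)=\emptyset$.
So $P$ has a face of length at least $3q$, and \eqref{subcubic identity} yields $2p(P)\geq s(P)\geq3q-5$.
\end{proof}

Let $P$ be a piece with $k(P)=4$.
By Claim \ref{cut}, at least three edges join $P$ to the component of $G-V(P)$ containing $v$.
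Since $G$ has no cut-edge, it follows that $K$ has no loop at $P$ and that $G-V(P)$ is connected.
So the ends in $P$ of the four edges of $K$ at $P$ lie on a common face of $P$.
A pair of these edges is an {\em option} of $P$ if some optimal set of $P$ separates the ends in $P$ of each of the other five pairs.
When such a set is deleted, a cycle of $G$ can pass through $P$ only by using the two edges of the option.

\begin{claim}\label{options}
If $k(P)=4$ and $p(P)\leq3$, then each of the four edges at $P$ belongs to an option of $P$.
\end{claim}

\begin{proof}
Let $e$ be one of the four edges.
By Claim \ref{triple}, some optimal set $S$ of $P$ separates the ends of the other three edges pairwise.
In $P-S$, the end of $e$ is joined by a path to at most one of them.
\end{proof}

When $t_0=i$, we have $\mu(V(K))=1$.
By Lemma \ref{key}, every proper subset $U$ of $V(K)$ then has $\mu(U)\leq0$.
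The next two claims use this.

\begin{claim}\label{four}
If $t_0=i$, then every piece $P$ with $k(P)=4$ that is not dense has $p(P)\geq4$.
\end{claim}

\begin{proof}
Suppose that $p(P)\leq3$.
Call $W\subseteq V(K)-\{P\}$ {\em full} if $K[W]$ is connected and $\mu(W)=0$.
We first show that the two edges $e_1,e_2$ of any option of $P$ end in a common full set.
Let $K'$ be obtained from $K$ by deleting the other two edges at $P$, and let $\tau'$ be obtained from $\tau$ by setting $\tau'(P)=0$.
If $K'$ were $\tau'$-breakable, then $G$ would have a feedback vertex set of size $\sum_{Q\in\cP}\phi(Q)<\phi(G)$.
So by Lemma \ref{break}, some $U$ satisfies $\beta(K'[U])>\sum_{x\in U}\tau'(x)$.
Since $\mu(U-\{P\})\leq0$, it follows that $P\in U$, that $\mu(U-\{P\})=0$, and that $e_1$ and $e_2$ end in the same component of $K[U-\{P\}]$.
As $\mu$ is additive over components and is nonpositive on each, this component is full.

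By \eqref{supermodular}, the union of two full sets that intersect or are joined by an edge is full.
So distinct maximal full sets are disjoint and have no edge between them.
By Claim \ref{options}, each edge at $P$ ends in a maximal full set that receives at least two of the four edges.
If one such set $W$ receives all four, then $\mu(W\cup\{P\})=2$, contradicting Lemma \ref{key}.
So two maximal full sets $W_1$ and $W_2$ receive two edges each.
Then $\mu(W_1\cup W_2\cup\{P\})=1$, so $W_1\cup W_2\cup\{P\}=V(K)$.
One of $W_1$ and $W_2$ contains $v$, and only two edges leave it.
This contradicts Claim \ref{cut}.
\end{proof}

\begin{claim}\label{one edge}
If $t_0=i$, then at most one edge joins $v$ to any piece $P$ with $p(P)=2$.
\end{claim}

\begin{proof}
Suppose that $e_1$ and $e_2$ both join $v$ to $P$, and let $e$ be a third edge of $K$ at $P$.
By Claim \ref{far} and Statement 4 of Lemma \ref{subcubic}, we may assume that some optimal set of $P$ contains an end of $e$ and an end of $e_1$.
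Let $K'=K-\{e,e_1\}$, let $\tau'$ be obtained from $\tau$ by setting $\tau'(P)=0$, and let $\mu'$ be the corresponding function on $K'$.
For a contradiction, it suffices to show that $K'$ is $\tau'$-breakable, and hence that $\mu'(U)\leq0$ for all $U$.

This is clear if $P\notin U$.
If $P\in U$, we may assume that $v\in U$, since adding $v$ does not decrease $\mu'$.
Then $\mu'(U)\leq\mu(U)$, because $e_1$ and $e_2$ form a cycle of $K[U]$.
This settles the case $U\neq V(K)$.
Finally, $e$ is not a cut-edge of $K$, and so it is not a cut-edge of $K-e_1$.
Therefore $\mu'(V(K))=\mu(V(K))-1=0$.
\end{proof}

\begin{claim}\label{i=1}
We have $i=1$.
\end{claim}

\begin{proof}
Suppose that $i=0$.
Then $t_0=0$, and every piece with $k\leq4$ has potential at least four by Claim \ref{four}.
Since $t_3\geq2$, \eqref{budget} shows that $t_3=2$, that $r=1$, and that no piece has $k=4$.
By Statement 3 of Lemma \ref{tight}, no piece has $k\geq5$ and $d(v)=4$.
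So $K$ is a loopless graph with degrees $3,3,4$, and $v$ is joined to each piece by two edges.
By Claim \ref{far}, both pieces have potential at least five, contradicting \eqref{budget}.
\end{proof}

As $i=1$ and $d(v)\geq4$, Statement 3 of Lemma \ref{tight} gives
\begin{equation}\label{degrees}
t_3\geq\sum_{P:\,k(P)\geq5}(k(P)-4)+(d(v)-4).
\end{equation}

\begin{claim}\label{no dense}
No piece is dense.
\end{claim}

\begin{proof}
Suppose that $D$ is dense.
Then $t_0=i=1$ by \eqref{dense}, and \eqref{budget} becomes
$$p(D)+\sum_{P\neq D}(p(P)-2)+2(r-1)\leq2,$$
where all terms are nonnegative.
By Claim \ref{far}, at most $1+p(D)\leq2$ edges join $v$ to $D$.
Since $r\leq2$ and $v$ is on no parallel edges of $G$, there is a piece other than $D$.
By \eqref{degrees}, some piece $T\neq D$ has $k(T)\leq4$, and $p(T)\geq4$ by Claims \ref{triple} and \ref{four}.
Hence $p(T)=4$, $p(D)=0$ and $r=1$.
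Moreover, every further piece has potential two, and therefore has $k\geq5$.
By \eqref{degrees}, there is at most one further piece.

Now $v$ is joined by at most one edge to $D$, and by at most one edge to the further piece by Claim \ref{one edge}.
So at least two edges join $v$ to $T$, and $k(T)=4$ by Claim \ref{far}.
Thus $t_3=0$.
By \eqref{degrees}, $K$ has exactly the three vertices $v,D,T$, all of degree four.
It has no loops, so two edges join $v$ to $D$, a contradiction.
\end{proof}

By \eqref{budget} and Claims \ref{i=1} and \ref{no dense}, we have $R=\{v\}$, and every piece has potential two.
So $t_3=0$, and by \eqref{degrees} every vertex of $K$ has degree four.
We finish by choosing one option of each piece so that no cycle survives.

Define a graph $L$ whose vertices are the edges of $K$, except that the four edges at $v$ are represented by a single vertex $v^*$.
Each option of each piece is an edge of $L$, which is a loop if both of its members are incident with $v$.
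By Claim \ref{options}, the options of a piece $P$ cover all vertices of $L$ that represent edges at $P$.

We check that every piece $P$ adjacent to $v$ has an option that is incident with $v^*$ and is not a loop.
This follows from Claim \ref{options} if only one edge joins $v$ to $P$.
Otherwise, by Claim \ref{far}, we can name the edges at $P$ as $e_1,e_2,e_3,e_4$ so that $e_1$ and $e_2$ are incident with $v$ and $e_4$ is not.
By Statement 4 of Lemma \ref{subcubic}, we may assume that an optimal set of $P$ contains the ends of $e_1$ and $e_3$ in $P$.
Then $\{e_2,e_4\}$ is the required option.

Let $I\subseteq\cP$, and let $L_I$ be the subgraph of $L$ formed by the options of the pieces in $I$.
Every component of $L_I$ has at least two vertices.
Each of the $4|I|$ incidences between a piece of $I$ and an edge of $K$ is represented at a vertex of $L_I$.
The vertex $v^*$ accounts for at most four incidences, and every other vertex for at most two.
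So a component with $q\geq2$ vertices accounts for at most $2q\leq4(q-1)$ incidences if it avoids $v^*$, and for at most $4(q-1)+2$ if it contains $v^*$.
If a spanning forest of $L_I$ has $\rho$ edges, it follows that $4|I|\leq4\rho+2$.
Hence $\rho\geq|I|$.

Rado's theorem \cite{R42}, applied to the cycle matroid, states the following.
Given disjoint sets of edges of a graph, if the union of any $j$ of them contains a forest with $j$ edges, then one edge can be chosen from each set so that the chosen edges form a forest.
So we can choose one option of each piece so that the chosen options form a forest in $L$.
Let $S$ be the union of the corresponding optimal sets.
A cycle of $G-S$ would pass through pieces only along chosen options, and so would give a cycle in this forest.
Thus $S$ is a feedback vertex set of $G$ of size $\phi(G)-1$.
This contradiction proves Theorem \ref{critical thm}. \qed


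\section{The limit of linear potentials}\label{sec:limit}

The coefficients in Theorem \ref{critical thm} are tight for arbitrarily large critical graphs.
We build these graphs with the Haj\'os construction.

Let $G_1$ and $G_2$ be disjoint critical graphs with edges $v_1y_1$ and $v_2y_2$.
Their {\em Haj\'os sum} is obtained by deleting these two edges, identifying $v_1$ with $v_2$, and adding the edge $y_1y_2$.
A feedback vertex set of the sum has at least $\phi(G_1)+\phi(G_2)-1$ vertices.
Indeed, a smaller one would avoid $v_1$ and consist of optimal sets of $G_1-v_1y_1$ and $G_2-v_2y_2$, and it would leave a path from $v_j$ to $y_j$ on each side.
On the other hand, optimal sets of $G_1-e$ and $G_2-v_2y_2$ together meet all cycles of the sum that avoid $e$, where $v_1y_1$ is read as $y_1y_2$.
By symmetry, the sum is critical, with $\phi=\phi(G_1)+\phi(G_2)-1$.

Let $H$ be the cubic planar graph consisting of a hexagon $x_1x_2\dots x_6$, a vertex $u$ adjacent to $x_1,x_2,x_4$, and a vertex $w$ adjacent to $x_3,x_5,x_6$.
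We have $\phi(H)\geq3$, since $\beta(H)=5$ and deleting a vertex lowers the cycle rank by at most two.
Two applications of Lemma \ref{apex} show that $H$ is critical with $\phi(H)=3$.
Take $j$ copies of $H$, and form Haj\'os sums using the edge $wx_5$ of each copy and the edge $ux_2$ of the next, identifying $w$ with $u$.
Then subdivide twice each of the two unused edges of these types.
The result is a critical planar graph of girth five with $7j+5$ vertices, $11j+5$ edges and $\phi=2j+1$.
Its potential is five.

Suppose now that an inequality $\phi\leq am-bn+c$ holds for all critical planar graphs of girth at least five.
These examples force $11a-7b\geq2$.
If deleting a vertex of degree four is to pay for itself, then also $4a-b\geq1$.
The coefficient of $n$ obtained from Euler's formula is then
$$\tfrac53a-b=\tfrac7{51}(11a-7b)+\tfrac2{51}(4a-b)\geq\tfrac{16}{51}.$$
The examples themselves have $\phi<\frac{2n}{7}$, so they limit this approach and are not evidence against Conjecture \ref{KLS conj}.

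\end{document}
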